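# Prime factorization of polynomial images of Coulomb gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubach proved that the $M$-th powers of the eigenvalues of a complex Ginibre matrix form a union of $M$ independent point processes. We extend this to every polynomial map $P$ of degree at most the number of particles and every locally bounded potential $Q$, and we prove the converse. At $\beta=2$, the image of the Coulomb gas splits into $r$ explicit independent blocks, where $r$ is the number of irreducible components of the curve $P(x)=P(y)$ on which $Q(x)=Q(y)$. No rotational symmetry is needed. The blocks cannot be split further, and every independent splitting is obtained by grouping them. At every other $\beta>0$, no polynomial image splits.

## 1. Introduction

A point process is a random finite multiset in $\mathbb C$, and equalities between point processes are in law. We write $Y'\oplus Y''$ for the union of independent processes. A nonempty process $Y$ is **prime** if $Y=Y'\oplus Y''$ forces $Y'$ or $Y''$ to be almost surely empty.

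We call $Y=Y_1\oplus\dots\oplus Y_r$ a **complete factorization** if each $Y_i$ is prime and every splitting $Y=Y'\oplus Y''$ is obtained by dividing the $Y_i$ into two groups. It is then the only factorization of $Y$ into primes.

The Coulomb gas $X=\{z_1,\dots,z_N\}$ with parameter $\beta>0$ and reference measure $\mu$ has law proportional to
$$|\Delta(z)|^\beta\,d\mu(z_1)\cdots d\mu(z_N),\qquad \Delta(z)=\prod_{i<j}(z_i-z_j).$$
Throughout, $\mu$ is non-atomic and locally finite, and the normalizing constant is finite and positive. Lebesgue measure on $\mathbb C$ is $dm$. The Ginibre ensemble $\mathrm{Gin}(N)$ is the case $\beta=2$, $d\mu=e^{-N|z|^2}dm$.

### 1.1 Previous results

Dubach [D1] proved that, for $M\le N$,
$$\mathrm{Gin}(N)^M=\bigoplus_{k=1}^M\mathrm{Gin}(N,M,k).\tag{1}$$
The $k$-th block has one point for each $i\in\{1,\dots,N\}$ with $i\equiv k \pmod M$. Its density is proportional to $|\Delta(w)|^2\prod_i|w_i|^{2(k-M)/M}e^{-N|w_i|^{2/M}}$. He proved the analogue for all radial weights, and his argument uses only invariance under rotation by $2\pi/M$.

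This extends Kostlan's independence of moduli [K], the independence of high powers [HKPV], and Rains' theorem for the unitary group [R]. Rains also treats other compact groups. The squares of GUE eigenvalues split in two, by Forrester [F] and Edelman–La Croix [EL].

Later work gives the independence of high powers for the quaternionic Ginibre ensemble [D2], a kernel version of (1) for the potentials $|z^d-a|^2$ [BLY], and a combinatorial application of (1) [DM]. For even $\beta$, [D1] proves conditional independence of moduli and of high powers, and leaves open whether the block decomposition generalizes.

All these splittings come from a symmetry group. To my knowledge, no splitting of a planar Coulomb gas was known without such a symmetry, and no converse or uniqueness theorem was known, even for (1).

### 1.2 New results

Let $P$ be a polynomial of degree $d\ge1$. We may assume it is monic. Let $\zeta=e^{2\pi i/d}$ and $d\mu=\rho\,dm$.

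The top-degree part of $P(x)-P(y)$ is $x^d-y^d$. Hence the equation of each irreducible component $\Gamma$ of the curve $P(x)=P(y)$ has top-degree part proportional to $\prod_{j\in D_\Gamma}(y-\zeta^jx)$, where the nonempty sets $D_\Gamma$ partition $\mathbb Z/d$. Put
$$\lambda_\Gamma(k)=\sum_{j\in D_\Gamma}\zeta^{jk}.$$

Call $\Gamma$ **balanced** if $\rho(x)=\rho(y)$ almost everywhere on $\Gamma$, that is, outside a null set of values of $P(x)$. The diagonal $x=y$ is always balanced. Write $k\sim l$ if $\lambda_\Gamma(k)=\lambda_\Gamma(l)$ for every balanced $\Gamma$.

For $k\ge1$, let $\Phi_k$ be the polynomial part at infinity of $P(z)^{k/d}=z^k+\cdots$. This is a Faber polynomial. For $I\subset\{1,\dots,N\}$, let $X_I$ be the determinantal process of $|I|$ points with density proportional to
$$\Big|\det\big(\Phi_k'(z_j)\big)_{k\in I,\ 1\le j\le |I|}\Big|^2\prod_j\rho(z_j).$$

**Theorem A.** *Let $\beta=2$ and $N\ge d$. Assume that either*

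*(a) $\log\rho$ is locally bounded, or*

*(b) $\rho=\rho_0\circ P$ for a measurable $\rho_0\ge0$.*

*Let $r$ be the number of balanced components. Then $\sim$ has exactly $r$ classes $I_1,\dots,I_r$ in $\{1,\dots,N\}$, and*
$$P(X)=P(X_{I_1})\oplus\dots\oplus P(X_{I_r})$$
*is a complete factorization.*

For $P=z^M$ and radial $\rho$, the components are the $M$ lines $y=\zeta^jx$, and $\Phi_k=z^k$. So Theorem A contains (1) and its extension to radial weights, and shows that they cannot be refined.

The converse part rests on a criterion valid for every $N$ and for much more general maps. Let $\beta=2$ and let $H$ be the space of polynomials of degree less than $N$. By Fubini's theorem and our standing assumptions, $H\subset L^2(\mu)$. For a subspace $K\subset H$ with basis $p_1,\dots,p_n$, let $X_K$ have law proportional to $|\det p_a(z_b)|^2d\mu^{\otimes n}$. Thus $X=X_H$.

Given $\pi:\mathbb C\to\mathbb C$ and a bounded real Borel function $f$, define the Hermitian form
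$$T_f(p,q)=\int p\,\bar q\,(f\circ\pi)\,d\mu,\qquad p,q\in H.$$
Call $K$ **reducing** if $T_f(K,K^\perp)=0$ for all $f$, where $K^\perp$ is the orthogonal complement in $H$.

**Theorem B.** *Let $\beta=2$, and let $\pi$ be continuous and unbounded on the support of $\mu$. Then $H$ is the orthogonal direct sum of its minimal nonzero reducing subspaces $K_i$, and $\pi(X)=\bigoplus_i\pi(X_{K_i})$ is a complete factorization.*

**Theorem C.** *Let $\beta>0$, $\beta\ne2$, and let $\mu$ have unbounded support. Let $\pi$ be continuous with $|\pi(z)|\sim c|z|^d$ at infinity, for some $c,d>0$. Then $\pi(X)$ is prime for every $N\ge1$.*

Theorem C covers all nonconstant polynomials and the map $\pi(z)=|z|$. For such measures, neither the block decomposition nor Kostlan's theorem has an unconditional analogue at any $\beta\ne2$.

**Corollary D.** *In 1–4 assume $N\ge d$.*

1. *Let $\beta>0$ and let $\log\rho$ be locally bounded. Then $P(X)$ splits nontrivially if and only if $\beta=2$ and there is a polynomial $R$ of degree at least 2 such that $P$ is a polynomial in $R$ and $\rho$ is a.e. a function of $R$.*
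2. *Write $P(z)=P_0(z^g)$ with $g$ maximal. The complete factorization of $P(\mathrm{Gin}(N))$ is $\bigoplus_{k=1}^gP_0(\mathrm{Gin}(N,g,k))$.*
3. *If $\beta=2$ and $\rho=\rho_0\circ P$, then $P(X)$ has as many prime factors as $P(x)-P(y)$ has irreducible factors. One of them is the $\beta=2$ gas of $\lfloor N/d\rfloor$ points with weight $\rho_0$. In particular, for $\rho=e^{-|P|^2}$ one factor is an unscaled Ginibre ensemble, whatever $P$ is.*
4. *If, in 3, $P$ is the Chebyshev polynomial defined by $P(t+t^{-1})=t^d+t^{-d}$, there are $\lfloor d/2\rfloor+1$ prime factors, and $k\sim l$ means $k\equiv\pm l\pmod d$.*
5. *For a real nonconstant polynomial $P$ and $N\ge2$, $P(\mathrm{GUE}(N))$ is prime unless $P$ is even. In that case it has exactly two prime factors.*

### 1.3 Origin of the methods

Passing from a block structure to independence by Andréief's identity is Dubach's method [D1].

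Counting reducing subspaces by components of a curve has a precedent in operator theory. Douglas–Sun–Zheng [DSZ] and Douglas–Putinar–Wang [DPW] did this for multiplication by a finite Blaschke product on the Bergman space. The operators $M_\Gamma$ below are analogues of theirs. Diagonalizing such operators through the cyclic monodromy at infinity also appears in Pakovich–Muzychuk [PM].

The main difficulty in the converse is that an independent splitting gives only a factorization of a determinant. This need not come from a block structure, as the failure of Kippenhahn's conjecture shows [L]. For a small example, the matrices $tI+iA$, with $A$ real antisymmetric of size 3, have no nontrivial common invariant subspace, yet their determinant is divisible by $t$. Lemmas 2 and 3 exclude this behaviour in our setting.

The proofs below use none of the cited theorems.

## 2. Preliminaries

Let $Y$ have exactly $n$ points. For bounded real Borel $f$, put $G_Y(f)=\mathbb E\prod_{y\in Y}f(y)$. On every finite-dimensional space of functions, this is a homogeneous polynomial of degree $n$. Its values on simple functions are the joint generating functions of the point counts, so $G_Y$ determines the law of $Y$.

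If $Y=Y'\oplus Y''$, the sizes of $Y'$ and $Y''$ are independent and have constant sum. They are therefore constant, and $G_Y=G_{Y'}G_{Y''}$.

For $\beta=2$, expanding the two determinants in the density of $X_K$ gives Andréief's identity
$$G_{\pi(X_K)}(f)=\det(T_f|_K),\tag{2}$$
where the determinant is taken in an $L^2(\mu)$-orthonormal basis of $K$.

**Lemma 1.** *Let $p_s,q_s$ be real homogeneous polynomials of fixed degrees in a fixed finite set of variables, with $p_sq_s\to h\ne0$. Then, along a subsequence and for suitable constants $c_s\neq 0$, we have $c_sp_s\to p$ and $q_s/c_s\to q$ with $pq=h$.*

*Proof.* Choose $c_s$ so that $\|c_sp_s\|=1$. By compactness of the unit spheres, there is $\kappa>0$ with $\|pq\|\ge\kappa\|p\|\|q\|$ for all $p,q$ of the given degrees. So $q_s/c_s$ is bounded, and we extract a convergent subsequence. ∎

## 3. Proof of Theorem B

Let $V=\{T_f\}$. This is a real vector space of Hermitian forms on $H$. A subspace is reducing exactly when it has a complement orthogonal to it for all forms in $V$. So this notion depends only on $V$.

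The hypothesis on $\pi$ is used only to prove the following property.

> **(D)** There are bases $\mathcal B_s$ of $H$ and linear maps $L_s:\mathbb R^N\to V$ such that, for each $x$, the matrix of $L_s(x)$ in $\mathcal B_s$ tends to $\operatorname{diag}(x)$ as $s\to\infty$.

**Lemma 2.** *Under the hypotheses of Theorem B, $V$ satisfies (D).*

*Proof.* For $A\in V$, write $A_{ab}=A(z^a,z^b)$ with $0\le a,b<N$. We claim that for each $0\le k<N$ there is $A^{(k)}\in V$ with
$$A^{(k)}_{kk}=1,\qquad A^{(k)}_{ab}=0\quad\text{whenever }a+b<2k.$$
Otherwise the functional $A\mapsto A_{kk}$ on $V$ is a linear combination of the real and imaginary parts of the $A_{ab}$ with $a+b<2k$. Then, for some constant $C$,
$$|A_{kk}|\le C\sum_{a+b<2k}|A_{ab}|\qquad(A\in V).$$

For $\ell\ge1$, let $f$ be the indicator of $\{w:|w|>\max_{|z|\le\ell}|\pi(z)|\}$. Then $f\circ\pi$ is the indicator of a subset of $\{|z|>\ell\}$ of positive $\mu$-measure. So $A=T_f$ satisfies $A_{kk}>0$ and $|A_{ab}|\le A_{kk}/\ell$ for $a+b<2k$. For large $\ell$ this is a contradiction, which proves the claim.

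In the basis $\mathcal B_s=(s^{-a^2}z^a)_{0\le a<N}$, the form $s^{2k^2}A^{(k)}$ has entries $s^{2k^2-a^2-b^2}A^{(k)}_{ab}$. If $a+b\ge2k$, then $a^2+b^2\ge2k^2$, with equality only for $a=b=k$. So this matrix tends to the $k$-th diagonal matrix unit. Take $L_s(x)=\sum_kx_ks^{2k^2}A^{(k)}$. ∎

**Lemma 3.** *Let $V$ be a real space of Hermitian forms on $H$ satisfying (D). Suppose that $\det|_V=F_1F_2$, with $F_1,F_2$ real homogeneous polynomials of positive degree. Then $F_1$ and $F_2$ are coprime. Moreover, there is a decomposition $H=H_1\oplus H_2$, orthogonal for all forms in $V$, such that $F_i$ is a constant multiple of $C\mapsto\det(C|_{H_i})$.*

*Proof.* Let $n=\deg F_1$. A change of basis multiplies the determinant by a constant. So constant multiples of $(F_1\circ L_s)(F_2\circ L_s)$ tend to $\prod_kx_k$. By Lemma 1, along a subsequence, constant multiples of $F_1\circ L_s$ and $F_2\circ L_s$ tend to $\prod_{k\in J}x_k$ and $\prod_{k\notin J}x_k$, for some set $J$ of size $n$.

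Let $\varepsilon_k=1$ for $k\in J$ and $\varepsilon_k=-1$ otherwise. For large $s$ in the subsequence, put $A=L_s(1,\dots,1)$ and $B=L_s(\varepsilon)$. Then:

- $A$ is positive definite;
- all $n$ roots of $t\mapsto F_1(tA-B)$ are close to $1$;
- all $N-n$ roots of $t\mapsto F_2(tA-B)$ are close to $-1$.

A common nonconstant factor of $F_1$ and $F_2$ would be homogeneous and nonzero at $A$, so it would give a common root. Hence $F_1$ and $F_2$ are coprime.

Now use $A$ as the inner product, and identify forms with self-adjoint operators, so that $A$ is the identity. For $C\in V$, the product $F_1(tA-C)F_2(tA-C)$ is a nonzero multiple of the characteristic polynomial of $C$. So $B$ has a neighbourhood $U$ in $V$ on which every $C$ is invertible and has the roots of $F_1(tA-C)$ as its positive eigenvalues, with multiplicity.

Write $C=C_+-C_-$ for the positive and negative parts. For $C\in U$, the trace $\operatorname{tr}C_+$ is the coefficient of $t^{n-1}$ in $F_1(tA-C)$, divided by $-F_1(A)$. By homogeneity, **this is a linear function of $C$**.

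Let $\Pi$ be the orthogonal projection onto the positive spectral subspace of $B$. On $U$, the function
$$\operatorname{tr}C_+-\operatorname{tr}(\Pi C)=\operatorname{tr}\big((1-\Pi)C_+\big)+\operatorname{tr}(\Pi C_-)$$
is linear, and both terms on the right are nonnegative. It vanishes at the interior point $B$, so it vanishes on all of $U$. Hence $(1-\Pi)C_+=0$ for $C\in U$. Since $C_+$ and $\Pi$ both have rank $n$, $\Pi$ is the positive spectral projection of every $C\in U$.

As $U$ spans $V$, $\Pi$ commutes with all of $V$. Take $H_1=\operatorname{ran}\Pi$ and $H_2=\ker\Pi$. Comparing roots gives $F_i(C)=F_i(A)\det(C|_{H_i})$ on $U$, and hence on $V$. ∎

*Proof of Theorem B.* Using the inner product $T_1$, regard $V$ as a space of self-adjoint operators. The reducing subspaces are its invariant subspaces. So $H$ is an orthogonal sum of minimal ones, $K_1\oplus\dots\oplus K_r$. Let $D_i(C)=\det(C|_{K_i})$. Then $\det|_V=\prod_iD_i$, and (2) gives
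$$\pi(X)=\bigoplus_i\pi(X_{K_i}).$$

By Lemma 3, the $D_i$ are pairwise coprime. The $K_i$ are therefore pairwise non-isomorphic simple modules over the complex algebra generated by $V$. It follows that every reducing subspace is a sum of some of the $K_i$.

Suppose that $\pi(X)=Y'\oplus Y''$ with both parts nonempty. Then $G_{Y'}(f)G_{Y''}(f)=\det T_f$. We check that each factor depends only on $T_f$. Let $T_g=0$. For all large constants $c$,
$$G_{Y'}(f+c+sg)\,G_{Y''}(f+c+sg)=\det(T_f+cT_1)$$
is nonzero and independent of $s$. Both factors are polynomials in $s$, so both are independent of $s$. They are also polynomials in $c$, so this remains true at $c=0$.

Thus $G_{Y'}$ and $G_{Y''}$ define homogeneous polynomials on $V$ with product $\det|_V$, and both equal $1$ at $T_1$. By Lemma 3, there is a reducing subspace $K$ with
$$G_{Y'}(f)=\det(T_f|_K),\qquad G_{Y''}(f)=\det(T_f|_{K^\perp}).$$
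Since $K$ is a sum of some of the $K_i$, the splitting is obtained by dividing the $\pi(X_{K_i})$ into two groups.

Finally, suppose that $\pi(X_{K_i})=Y'\oplus Y''$. Each of $Y',Y''$ is an independent summand of $\pi(X)$, so each of $G_{Y'},G_{Y''}$ is a product of some of the $D_j$. Their product is $D_i$. By coprimality, one of the two products is empty. So $\pi(X_{K_i})$ is prime. ∎

## 4. Proof of Theorem A

Take $\pi=P$. The polynomials $\varphi_k=\Phi_k'$, for $1\le k\le N$, form a basis of $H$. Put $K_I=\operatorname{span}\{\varphi_k:k\in I\}$, so that $X_I=X_{K_I}$. We will count the classes, and show that the minimal reducing subspaces are the $K_I$ with $I$ a class.

**Notation.** Let $\Sigma$ be the finite set of critical values of $P$, and let $\mathcal C=\{(x,y):P(x)=P(y)\notin\Sigma\}$. This is a smooth curve and a finite covering of $\mathbb C\setminus\Sigma$. Its connected components are the sets $\Gamma\cap\mathcal C$. Each is a compact Riemann surface with finitely many points removed. The transposed component $\Gamma^{\mathsf T}=\{(y,x):(x,y)\in\Gamma\}$ has $D_{\Gamma^{\mathsf T}}=-D_\Gamma$, so $\lambda_{\Gamma^{\mathsf T}}=\overline{\lambda_\Gamma}$.

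Near infinity, let $\psi(t)=t+O(1)$ be the inverse function of $P(z)^{1/d}$. Then
$$P(\psi(t))=t^d,\qquad \Phi_k(\psi(t))=t^k+O(1/t).$$
The points of $\mathcal C$ near infinity are the pairs $(\psi(t),\psi(\zeta^jt))$. Such a pair lies on $\Gamma$ exactly when $j\in D_\Gamma$.

For a polynomial $p$, put $\hat p=p/P'$. For $w\notin\Sigma$ and functions $u,v$ on the fibre $P^{-1}(w)$, define
$$\langle u,v\rangle_w=\sum_{P(x)=w}u(x)\overline{v(x)}\rho(x),\qquad (M_\Gamma u)(x)=\sum_{y:\,(x,y)\in\Gamma}u(y).$$
The change of variables $w=P(z)$ gives
$$T_f(p,q)=\int f(w)\,\langle\hat p,\hat q\rangle_w\,dm(w).\tag{3}$$
So $K$ is reducing if and only if, for a.e. $w$, we have $\langle\hat p,\hat q\rangle_w=0$ for all $p\in K$ and $q\in K^\perp$.

**Step 1: $M_\Gamma\hat\varphi_k=\lambda_\Gamma(k)\hat\varphi_k$.**

The function $x\mapsto\sum_{y:(x,y)\in\Gamma}\Phi_k(y)$ is holomorphic off a finite set and bounded on bounded sets. So it extends to an entire function. At $x=\psi(t)$ it equals $\lambda_\Gamma(k)t^k+O(1/t)$. By Liouville's theorem,
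$$\sum_{y:\,(x,y)\in\Gamma}\Phi_k(y)=\lambda_\Gamma(k)\Phi_k(x).$$
Differentiating with respect to the local coordinate $w=P(x)=P(y)$ gives the claim.

**Step 2: $K_I$ is reducing for every class $I$.**

If $\Gamma$ is balanced, then for a.e. $w$ we have $\langle M_\Gamma u,v\rangle_w=\langle u,M_{\Gamma^{\mathsf T}}v\rangle_w$ for all $u,v$. By Step 1,
$$\lambda_\Gamma(k)\langle\hat\varphi_k,\hat\varphi_l\rangle_w=\lambda_\Gamma(l)\langle\hat\varphi_k,\hat\varphi_l\rangle_w.$$
Thus $\langle\hat\varphi_k,\hat\varphi_l\rangle_w=0$ a.e. whenever $k\not\sim l$.

This step uses none of (a), (b) or $N\ge d$. By (2), the splitting $P(X)=\bigoplus_IP(X_I)$ therefore holds for every weight and every $N$.

**Step 3: there are exactly $r$ classes.**

Let $\Gamma,\Gamma'$ be balanced. The number of $u$ with $(x,u)\in\Gamma$ and $(u,y)\in\Gamma'$ is a locally constant function of $(x,y)\in\mathcal C$. So it is a constant $n_{\Gamma''}$ on each component $\Gamma''$, and
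$$M_\Gamma M_{\Gamma'}=\sum_{\Gamma''}n_{\Gamma''}M_{\Gamma''}.$$
If $n_{\Gamma''}>0$, then $\rho(x)=\rho(u)=\rho(y)$ a.e. on $\Gamma''$, so $\Gamma''$ is balanced. By Step 1, $\lambda_\Gamma\lambda_{\Gamma'}=\sum n_{\Gamma''}\lambda_{\Gamma''}$.

Hence the $\lambda_\Gamma$ with $\Gamma$ balanced span an algebra of functions on $\mathbb Z/d$. It contains $1$, which comes from the diagonal. It has dimension $r$, because the $\lambda_\Gamma$ are Fourier transforms of indicators of disjoint nonempty sets.

A unital algebra of functions on a finite set consists of all functions that are constant on the classes of points it does not separate. So $\sim$ has $r$ classes in $\mathbb Z/d$. All of them meet $\{1,\dots,N\}$, since $N\ge d$.

**Step 4: under (a), every reducing subspace $K$ is a sum of spaces $K_I$ with $I$ a class.**

Let $\Pi$ be the orthogonal projection of $H$ onto $K$. On functions on the fibre over $w$, let $E_w$ be the $\langle\cdot,\cdot\rangle_w$-orthogonal projection onto $\{\hat p:p\in K\}$. By (3), for a.e. $w$,
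$$E_w\hat p=\widehat{\Pi p}\qquad(p\in H).\tag{4}$$

The polynomial $\ell_y(z)=(P(z)-P(y))/(z-y)$ has degree $d-1$, so it lies in $H$. On the fibre through $y$, the function $\hat\ell_y$ is the indicator of $y$. So for a.e. $w$ the matrix of $E_w$ is
$$e(x,y)=\frac{(\Pi\ell_y)(x)}{P'(x)}.$$
The numerator is a polynomial in $(x,y)$, so $e$ is holomorphic on $\mathcal C$. Since $E_w$ is a self-adjoint contraction, a.e. on $\mathcal C$ we have
$$\rho(x)e(x,y)=\rho(y)\overline{e(y,x)},\qquad |e(x,y)|^2\le\frac{\rho(y)}{\rho(x)}.\tag{5}$$

We show that $e$ is bounded. By (a), (5) and continuity, it is bounded on bounded subsets of $\mathcal C$. Near infinity, the function $e_j(t)=e(\psi(t),\psi(\zeta^jt))$ is meromorphic at $t=\infty$. By (5), for a.e. large $t$,
$$\prod_{i\in\mathbb Z/d}|e_j(\zeta^it)|^2\le\prod_{i\in\mathbb Z/d}\frac{\rho(\psi(\zeta^{i+j}t))}{\rho(\psi(\zeta^it))}=1.$$
So $e_j$ has no pole at infinity. Thus $e$ is bounded, and hence equal to a constant $e_\Gamma$ on each component $\Gamma$.

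Suppose that $e_\Gamma\ne0$. By (5), $\rho(y)/\rho(x)$ is a.e. equal to a constant $c>0$ on $\Gamma$. The same cyclic product, with $j\in D_\Gamma$, gives $c^d=1$. So $c=1$ and $\Gamma$ is balanced.

Therefore $E_w=\sum_{\Gamma\text{ balanced}}e_\Gamma M_\Gamma$ for a.e. $w$. By (4) and Step 1,
$$\Pi\varphi_k=\Big(\sum_{\Gamma\text{ balanced}}e_\Gamma\lambda_\Gamma(k)\Big)\varphi_k .$$
The scalar depends only on the class of $k$. It is $0$ or $1$, because $\Pi$ is a projection. This proves Step 4.

Steps 2–4 and Theorem B prove Theorem A under (a).

**Step 5: case (b).**

Here all components are balanced. Formula (3) reads $T_f=\int f\rho_0W\,dm$, where
$$W(w)(p,q)=\sum_{P(x)=w}\hat p(x)\overline{\hat q(x)}$$
is real-analytic on the connected set $\mathbb C\setminus\Sigma$.

A real linear functional $\Lambda$ on Hermitian forms annihilates $V$ if and only if $\Lambda(W(w))=0$ a.e. on $\{\rho_0>0\}$. This set has positive measure, so the condition means that $\Lambda\circ W$ vanishes identically. Hence $V$ does not depend on $\rho_0$.

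In particular, $V$ is the same as for the weight $e^{-|P|^2}$, which satisfies both (a) and (b). So $V$ has property (D), and its minimal reducing subspaces are the $K_I$. The proof of Theorem B used only (D), and the conclusion follows. ∎

## 5. Proof of Theorem C

Let $\mathcal M$ be the set of probability measures obtained by restricting $\mu$ to $\pi^{-1}(B)$ and normalizing, where $B$ is a bounded Borel set with $\mu(\pi^{-1}B)>0$. These measures are non-atomic and compactly supported. For $\nu_1,\dots,\nu_n\in\mathcal M$, put
$$S_n(\nu_1,\dots,\nu_n)=\int|\Delta(z)|^\beta\,d\nu_1(z_1)\cdots d\nu_n(z_n)\in(0,\infty),$$
with $S_0=S_1=1$. For a finite list $\mathcal L=(\nu_1,\dots,\nu_q)$ in $\mathcal M$, with repetitions allowed, define
$$Z_n^{\mathcal L}(x)=\sum_{i_1,\dots,i_n=1}^qS_n(\nu_{i_1},\dots,\nu_{i_n})\,x_{i_1}\cdots x_{i_n}.$$

Up to a constant, $Z_N^{\mathcal L}(x)$ is the value of $G_{\pi(X)}$ at $\sum_ix_i\mathbf 1_{B_i}/\mu(\pi^{-1}B_i)$. So if $\pi(X)$ is not prime, every $Z_N^{\mathcal L}$ is reducible over $\mathbb R$. It suffices to prove the following.

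> **Claim.** For every $n\ge1$ there is a list $\mathcal L$ such that $Z_n^{\mathcal L}$ is irreducible over $\mathbb R$.

Irreducibility persists when the list is enlarged. Indeed, the factors of a homogeneous polynomial are homogeneous, and one can set the new variables to zero.

**Measures escaping to infinity.** Choose $a_k$ in the support of $\mu$ with $t_k=|a_k|\to\infty$. Let $\omega_k\in\mathcal M$ correspond to the open unit disc centred at $\pi(a_k)$. By the growth assumption on $\pi$, we have $|z|/t_k\to1$ uniformly on the support of $\omega_k$. After passing to a subsequence, the law of $z/t_k$ under $\omega_k$ converges to a probability measure $\alpha$ on the unit circle. Put
$$J_b=\int|\Delta|^\beta\,d\alpha^{\otimes b},\qquad \eta=\int u\,d\alpha(u).$$
For a fixed $a$-tuple $\boldsymbol\nu$ followed by $b$ copies of $\omega_k$,
$$S_{a+b}(\boldsymbol\nu,\omega_k,\dots,\omega_k)=t_k^{\beta(ab+b(b-1)/2)}\big(S_a(\boldsymbol\nu)J_b+o(1)\big).\tag{6}$$

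**Induction on $n$.** The case $n=1$ is clear. Let $n\ge2$ and let $Z_{n-1}^{\mathcal L_0}$ be irreducible. Suppose, for a contradiction, that every $Z_n^{\mathcal L}$ is reducible.

Fix a list $\mathcal L$ containing $\mathcal L_0$. Append $\omega_k$ to it, and write the new variable as $y\,t_k^{-\beta(n-1)}$. By (6), the coefficient of $y^b$ in the resulting polynomial is $O(t_k^{-\beta b(b-1)/2})$, and the polynomial converges to
$$Z_n^{\mathcal L}(x)+n\,y\,Z_{n-1}^{\mathcal L}(x).$$
This limit is reducible, by Lemma 1 applied along a subsequence on which the degrees of the factors are constant. It has degree one in $y$, so it has a nonconstant factor not involving $y$. That factor divides both $Z_n^{\mathcal L}$ and the irreducible polynomial $Z_{n-1}^{\mathcal L}$. Hence
$$Z_n^{\mathcal L}=\Lambda\,Z_{n-1}^{\mathcal L}$$
for a linear form $\Lambda$.

Setting all variables but one to zero shows that the coefficient in $\Lambda$ of the variable attached to $\nu$ is $S_n(\nu,\dots,\nu)/S_{n-1}(\nu,\dots,\nu)$. Call this number $n\,g(\nu)$. It does not depend on $\mathcal L$.

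Now take $\mathcal L=(\nu_1,\dots,\nu_n,\mathcal L_0)$ and compare the coefficients of $x_1\cdots x_n$. For all $\nu_1,\dots,\nu_n\in\mathcal M$ we obtain
$$S_n(\nu_1,\dots,\nu_n)=\sum_{i=1}^ng(\nu_i)\,S_{n-1}\big((\nu_j)_{j\ne i}\big).\tag{7}$$

First take $\nu_n=\omega_k$, with $\boldsymbol\nu=(\nu_1,\dots,\nu_{n-1})$ fixed. By (6) and (7),
$$\frac{S_n(\boldsymbol\nu,\omega_k)}{S_{n-1}(\boldsymbol\nu)}=g(\omega_k)+O\big(t_k^{\beta(n-2)}\big).\tag{8}$$
In particular, $g(\omega_k)\sim t_k^{\beta(n-1)}$.

Next take $\nu_{n-1}=\nu_n=\omega_k$, and divide (7) by $t_k^{\beta(2n-3)}S_{n-2}(\nu_1,\dots,\nu_{n-2})$. The left side tends to $J_2$. The last two terms on the right each tend to $1$, and the others are $O(t_k^{-2\beta})$. Thus
$$\iint|u-v|^\beta\,d\alpha(u)\,d\alpha(v)=2.\tag{9}$$
On the other hand, $\iint|u-v|^2\,d\alpha(u)\,d\alpha(v)=2-2|\eta|^2$.

**The case $\beta<2$.** By Jensen's inequality, the left side of (9) is at most $2^{\beta/2}<2$. This is a contradiction.

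**The case $\beta>2$.** If $\eta=0$, Jensen's inequality makes the left side of (9) at least $2^{\beta/2}>2$. So $\eta\ne0$. For $\boldsymbol\nu=(\nu_1,\dots,\nu_{n-1})$, put
$$c(\boldsymbol\nu)=\frac1{S_{n-1}(\boldsymbol\nu)}\int(z_1+\dots+z_{n-1})\,|\Delta|^\beta\,d\nu_1\cdots d\nu_{n-1}.$$
Uniformly for bounded $z_i$, as $z\to\infty$,
$$\prod_{i<n}|z-z_i|^\beta=|z|^{\beta(n-1)}\Big(1-\beta\operatorname{Re}\frac{z_1+\dots+z_{n-1}}z+O(|z|^{-2})\Big).$$
With $h_k=\int|z|^{\beta(n-1)}d\omega_k$, integration gives
$$\frac{S_n(\boldsymbol\nu,\omega_k)}{S_{n-1}(\boldsymbol\nu)}=h_k-t_k^{\beta(n-1)-1}\Big(\beta\operatorname{Re}\big(\bar\eta\,c(\boldsymbol\nu)\big)+o(1)\Big).$$
Compare this with (8). Since $\beta(n-2)<\beta(n-1)-1$,
$$\beta\operatorname{Re}\big(\bar\eta\,c(\boldsymbol\nu)\big)=\lim_{k\to\infty}\frac{h_k-g(\omega_k)}{t_k^{\beta(n-1)-1}}.$$

The right side does not depend on $\boldsymbol\nu$. But if $\nu_{n-1}=\omega_l$ and the other entries are fixed, then $c(\boldsymbol\nu)/t_l\to\eta$ as $l\to\infty$. The left side is then asymptotic to $\beta|\eta|^2t_l$, which tends to infinity. This contradiction proves the Claim and Theorem C. ∎

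## 6. Proof of Corollary D

**1.** By Theorems A and C, it suffices to show that $r\ge2$ if and only if $R$ exists.

If $R$ exists, then $R(x)-R(y)$ divides $P(x)-P(y)$. It has at least two irreducible factors, and all of them define balanced components. So $r\ge 2$.

Conversely, let $r\ge2$. For $(x,y)\in\mathcal C$, write $x\approx y$ if $(x,y)$ lies on a balanced component. This relation is reflexive and symmetric, and it is transitive by Step 3. The size of the class of $x$ is locally constant, so it equals $q=\sum_{\Gamma\text{ balanced}}|D_\Gamma|\ge2$.

The function $R(x)=\prod_{y\approx x}y$ extends to an entire function with $|R(x)|\sim|x|^q$. So it is a polynomial of degree $q$. It is constant on each class, and each class has $q$ elements, so the classes are fibres of $R$. Thus $P$ and $\rho$ are constant on almost every fibre of $R$. Averaging over fibres writes $P$ as a polynomial in $R$, and $\rho$ a.e. as a function of $R$.

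**2.** On a balanced component $|y/x|=1$, so the holomorphic function $y/x$ is a constant $\omega$. Then $P(\omega x)=P(x)$, which means $\omega^g=1$. Conversely, these $g$ lines are balanced components, with $\lambda_\Gamma(k)=\omega^k$. So the classes are the residue classes modulo $g$.

The polynomial $\Phi_k$ contains only exponents congruent to $k$ modulo $g$. Hence $K_I=\operatorname{span}\{z^{l-1}:l\in I\}$. If $k$ is the least element of $I$, then $X_I$ has density proportional to
$$\prod_{i<j}|z_i^g-z_j^g|^2\prod_i|z_i|^{2(k-1)}e^{-N|z_i|^2}.$$
Its image under $z\mapsto z^g$ is $\mathrm{Gin}(N,g,k)$.

**3.** All components are balanced. The sum $\sum_\Gamma\lambda_\Gamma(k)$ equals $d$ if $d\mid k$, and $0$ otherwise. So the multiples of $d$ form one class $I$. Since $\Phi_{dj}=P^j$, the process $X_I$ has density proportional to
$$\prod_{i<j}|P(z_i)-P(z_j)|^2\prod_i|P'(z_i)|^2\rho_0(P(z_i)).$$
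The substitution $w_i=P(z_i)$ gives the stated gas.

**4.** The components are the curves $t\mapsto(t+t^{-1},\ \zeta^jt+\zeta^{-j}t^{-1})$, $t\in\mathbb C^*$. Letting $t\to\infty$ and $t\to0$ gives $D_\Gamma=\{j,-j\}$. So $r=\lfloor d/2\rfloor+1$. Each $\lambda_\Gamma$ is even, so $k\sim-k$. By counting, the classes are exactly the sets $\{\pm k\}$ modulo $d$.

**5.** Apply Theorem B with $d\mu=e^{-x^2/2}dx$ on $\mathbb R$ and $P$ monic. Suppose that $K\ne0,H$ is reducing. Take nonzero $p\in K$ and $q\in K^\perp$. On $\mathbb R$, $h=p\bar q$ is a nonzero polynomial.

If $d$ is odd, each large $w$ has one real preimage. Orthogonality then forces $h$ to vanish on a half-line, which is impossible.

So $d$ is even. Each large $w$ has two real preimages, $x>0$ and $\sigma(x)=\psi(-\psi^{-1}(x))$. The function $\sigma$ is algebraic and is an involution near infinity. Orthogonality gives, for large $x$,
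$$h(x)e^{-x^2/2}=h(\sigma(x))\,\sigma'(x)\,e^{-\sigma(x)^2/2}.$$
Hence $u=(\sigma(x)^2-x^2)/2$ and $v=e^u$ are both algebraic functions. On a compact Riemann surface carrying both, $du=dv/v$ has at most simple poles. So $u$ has no poles and is constant. Since $u\circ\sigma=-u$, we get $u=0$. Thus $\sigma(x)=-x$, and $P$ is even.

If $P$ is even, the even and the odd polynomials form two nonzero reducing subspaces. There cannot be three minimal ones, because three nonzero polynomials cannot be pairwise orthogonal on almost every large two-point fibre. ∎

## 7. The hypothesis $N\ge d$

The range $N\ge d$ in Theorem A is the range of (1), and it cannot be enlarged. For $P=z^d$ and a radial weight we have $r=d$, and fewer than $d$ points cannot form $d$ nonempty blocks.

Primality of the blocks can also fail below this range. Let $d\ge5$ be odd, and take $P=z^d$, $\rho(z)=(2+\cos(2\arg z))e^{-|z|^2}$ and $N=d-2$. Only the diagonal is balanced. However, $T_f(z^a,z^b)=0$ unless $a-b\equiv0,\pm2\pmod d$. Since $|a-b|\le d-3$, this forces $a-b\in\{0,\pm2\}$. So the even polynomials form a proper reducing subspace, and $P(X)$ splits.

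For $N<d$, Theorem B still gives the complete factorization in terms of reducing subspaces, but we do not claim a closed formula for it.
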